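\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rr}{\mathbb R}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Cone}{Cone}

\title{Thickening complexes to pseudomanifolds with two equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jankiewicz and Schreve that a finite complex of dimension $d\ge 2$ thickens to an orientable $(2d-1)$-pseudomanifold with isolated singularities. The thickening is taken inside the zero set of two explicit piecewise linear functions on a join of $d+1$ circles.
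\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial complex of dimension $d$ can always be thickened to a manifold of dimension $2d$. Jankiewicz and Schreve showed that one dimension can be saved at the cost of finitely many singular points. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[\cite{JS}]\label{t:main}
Let $X$ be a finite simplicial complex of dimension $d\ge 2$. Then $X$ PL embeds, as a strong deformation retract, in an orientable $(2d-1)$-dimensional pseudomanifold with boundary $P(X)$ whose singularities are isolated.
\end{thm}

In our construction the singular points lie in the interior of $P(X)$, so its boundary is a collared manifold. The usual form of Davis's reflection group trick therefore applies, and we recover the closed version as well.

\begin{thm}[\cite{JS}]\label{t:closed}
Let $X$ be as above. Then $X$ is a retract of a closed $(2d-1)$-dimensional pseudomanifold $Q(X)$ with isolated singularities, which is aspherical whenever $X$ is.
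\end{thm}

The proof of Theorem~\ref{t:main} goes as follows. Let $C_0,\dots,C_d$ be cycles of even length, so that their join is a $(2d+1)$-sphere. Map this sphere to $\rr^2$, affinely on simplices, by sending the vertices of $C_j$ alternately to $(1,j)$ and $-(1,j)$. No two of the vectors $(1,j)$ are parallel, so the zero set $Z$ is a $(2d-1)$-manifold except where it meets the cycles, that is, except at the midpoints of their edges. On the other hand, $Z$ contains the join of these $d+1$ sets of midpoints. If the cycles are long enough, this join contains the barycentric subdivision of $X$. We take $P(X)$ to be a neighborhood of $X$ in $Z$.

The same idea can be seen with two cycles and one equation.

\begin{example}\label{ex:surface}
Label the vertices of two cycles of even length $m$ alternately by $1$ and $-1$, and extend the labels affinely over the simplices of their join, which is a $3$-sphere. The zero set is a closed orientable surface with one quadrilateral in each tetrahedron. It contains every segment from an edge midpoint of the first cycle to an edge midpoint of the second. These segments form the complete bipartite graph $K_{m,m}$, so every finite graph embeds in one of these surfaces.
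\end{example}

\subsection*{Related work}
The proof in \cite{JS} starts from a general position map $X\to\rr^{2d-1}$. It analyzes the double points, chooses barycenters inductively so that a neighborhood of a spine of $X-X^{(0)}$ embeds, thickens the spine, and restores the vertices by coning off submanifolds of the boundary. We need none of these steps, because one explicit space $Z$ contains all $d$-complexes up to a given size. For $d=2$, the method of \cite{JS} goes back to Manning and Ruffoni \cite{MR}. We refer to \cite{JS} for a discussion of earlier work of Quinn in that dimension.

Several of our ingredients are classical. It is well known that a barycentric subdivision embeds in a join of finite sets; see for instance \cite[Section 1]{DS}. The definition of $Z$ was suggested by Pham's observation that the hypersurface $z_0^m+\dots+z_d^m=1$ contains a join of sets of roots of unity \cite{Pham}, and Example~\ref{ex:surface} is a polyhedral relative of Lawson's surfaces in $S^3$ \cite{Lawson}. Lemma~\ref{l:chart} is a standard form of PL transversality, whose proof we include.

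\section{Polyhedra and pseudomanifolds}

\subsection{Triangulations and links}
All complexes are finite, all triangulations are PL, and manifolds may have boundary. A subcomplex is \emph{full} if it contains every simplex whose vertices it contains. We use three basic facts of PL topology, for which see \cite[Chapter 2]{RS}.
\begin{enumerate}
\item[(F1)] A compact polyhedron has a triangulation in which any finitely many prescribed compact subpolyhedra are full subcomplexes.
\item[(F2)] The join of a PL $p$-sphere and a PL $q$-sphere is a PL $(p+q+1)$-sphere.
\item[(F3)] Suppose a complex is a PL $n$-manifold near an interior point $x$ of a $p$-simplex $\sigma$. Then $\Lk(\sigma)$ is a PL $(n-p-1)$-ball if $x$ is on the boundary of that manifold, and a PL $(n-p-1)$-sphere otherwise. The $(-1)$-sphere is empty.
\end{enumerate}

\subsection{Pseudomanifolds}
We use the definitions of \cite{JS}, except that we do not include connectedness. The spaces $P(X)$ and $Q(X)$ will be connected whenever $X$ is.

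\begin{defn}
An \emph{$n$-dimensional pseudomanifold with boundary} is a complex which is a union of $n$-simplices, and in which every $(n-1)$-simplex lies in one or two of them. It is \emph{closed} if this number is always two. It is \emph{orientable} if the $n$-simplices can be oriented so as to induce opposite orientations on each shared $(n-1)$-simplex. It has \emph{isolated singularities} if the link of every simplex of positive dimension is a PL sphere or a PL ball.
\end{defn}

\begin{lem}\label{l:recognize}
Let $P$ be a compact polyhedron and $\Sigma$ a finite set of non-isolated points of $P$. Suppose that $P-\Sigma$ is a PL $n$-manifold with $n\ge2$, and triangulate $P$ so that the points of $\Sigma$ are vertices. Then $P$ is an $n$-dimensional pseudomanifold with boundary and with isolated singularities. It is orientable if $P-\Sigma$ is, and closed if $P-\Sigma$ has no boundary.
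\end{lem}

\begin{proof}
For $p>0$ the interior of a $p$-simplex misses $\Sigma$, so by (F3) its link is a PL sphere or ball of dimension $n-p-1$. As every vertex lies in an edge, $P$ is a union of $n$-simplices. The case $p=n-1>0$ shows that an $(n-1)$-simplex lies in one or two $n$-simplices, and in two if $P-\Sigma$ has no boundary. An orientation of $P-\Sigma$ orients the $n$-simplices compatibly.
\end{proof}

\subsection{Level sets}
The next lemma plays the role of the implicit function theorem. A \emph{chart} is a PL homeomorphism from an open set onto an open subset of $\rr^n$.

\begin{lem}\label{l:chart}
Let $T$ be a complex and let $F\colon T\to\rr^k$ be affine on simplices. Let $x$ be an interior point of a simplex $\sigma$, and suppose that $T$ is a PL $n$-manifold without boundary near $x$. If $\dim F(\sigma)=k$, then there is a chart around $x$ whose first $k$ coordinates are $F$.
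\end{lem}

\begin{proof}
Let $p=\dim\sigma$. Realize $T$ in $\rr^p\times\rr^q$ with one vertex of $\sigma$ at the origin, the other vertices of $\sigma$ at the basis vectors of $\rr^p$, and the remaining vertices of $T$ at the basis vectors of $\rr^q$. Near $x$, the complex $T$ coincides with $\rr^p\times E$, where $E\subseteq\rr^q$ is the infinite cone on $\Lk(\sigma)$ with apex $0$. By (F3), $E$ is PL homeomorphic to $\rr^{n-p}$.

In these coordinates $F(s,y)=\alpha(s)+\beta(y)+c$, with $\alpha$ and $\beta$ linear. By hypothesis $\alpha$ is onto, so there is a linear map $\gamma\colon\rr^p\to\rr^{p-k}$ such that $(\alpha,\gamma)$ is invertible. Then
\[
(s,y)\longmapsto\bigl(F(s,y),\gamma(s),y\bigr)
\]
is a PL homeomorphism from $\rr^p\times E$ onto $\rr^k\times\rr^{p-k}\times E\cong\rr^n$.
\end{proof}

\section{Thickening complexes to pseudomanifolds}

This section contains the proof of Theorem~\ref{t:main}.

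\subsection{A zero set in a join of circles}
Fix $d\ge2$ and an even number $m\ge4$. Let $C_0,\dots,C_d$ be disjoint cycles with $m$ edges each. By (F2),
\[
S=C_0*\dots*C_d
\]
is a PL $(2d+1)$-sphere. Put $u_j=(1,j)\in\rr^2$. Let $F\colon S\to\rr^2$ be the map which is affine on simplices and sends the vertices of $C_j$ alternately to $u_j$ and $-u_j$. Define
\[
Z=F^{-1}(0).
\]
This is a compact polyhedron, and it meets $C_j$ in the set $A_j$ of midpoints of the edges of $C_j$. Put $A=A_0\cup\dots\cup A_d$. Any points $a_0\in A_0,\dots,a_d\in A_d$ lie in a common simplex of $S$, so $F$ vanishes on their convex hull. Hence
\[
J:=A_0*\dots*A_d\subseteq Z.
\]
In particular, no point of $A$ is isolated in $Z$.

\begin{prop}\label{p:Z}
$Z-A$ is an orientable PL $(2d-1)$-manifold without boundary.
\end{prop}

\begin{proof}
Let $x\in Z-A$, and let $\sigma$ be the simplex of $S$ containing $x$ in its interior. Since $x$ lies on none of the cycles, $\sigma$ has vertices on two different cycles $C_i$ and $C_j$. Thus $F(\sigma)$ contains $F(x)=0$, one of $\pm u_i$, and one of $\pm u_j$. These three points are not collinear, so $\dim F(\sigma)=2$. Lemma~\ref{l:chart} gives a chart $(F,w)$ of $S$ around $x$, where $w$ takes values in $\rr^{2d-1}$. The restriction of $w$ is a chart of $Z$.

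Now orient $S$. Changing the sign of one coordinate of $w$ where necessary, we make all the charts $(F,w)$ orientation preserving. A transition map between two of them has the form $(v,w)\mapsto(v,h(v,w))$. On each of its affine pieces, the determinant is positive and equals $\det(\partial h/\partial w)$. So the transition maps $w\mapsto h(0,w)$ of $Z-A$ preserve orientation.
\end{proof}

\subsection{A neighborhood of the complex in the zero set}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) \emph{Definition of $P(X)$.}
Take $m$ to be at least the number of simplices of $X$. For each $j$, send the barycenters of the $j$-simplices of $X$ to distinct points of $A_j$. The vertices of a simplex of the barycentric subdivision $X'$ are barycenters of simplices of distinct dimensions, so this defines a simplicial embedding $X'\to J$. From now on we regard $X$ as a subpolyhedron of $Z$.

By (F1), we may triangulate $Z$ so that $X$ is a full subcomplex and the points of $A$ are vertices. Let $g\colon Z\to[0,1]$ be affine on simplices, equal to $0$ at the vertices in $X$, and equal to $1$ at all other vertices. By fullness, $g^{-1}(0)=X$. Define
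\[
P(X)=g^{-1}\bigl([0,\tfrac12]\bigr).
\]

\noindent(2) \emph{Local structure and orientation.}
The set $\{g<\frac12\}$ is open in $Z$ and contains $P(X)\cap A$. So the points of $P(X)\cap A$ are not isolated, and by Proposition~\ref{p:Z} the rest of this set is a manifold. If $g(x)=\frac12$, then $x\notin A$, and $g$ maps the simplex containing $x$ in its interior onto $[0,1]$. By Lemma~\ref{l:chart}, $g$ is the first coordinate of a chart of $Z$ around $x$. In this chart $P(X)$ is a half-space.

Hence $P(X)-A$ is a PL $(2d-1)$-manifold with boundary $g^{-1}(\frac12)$. It is orientable, since it has codimension zero in $Z-A$. By Lemma~\ref{l:recognize}, $P(X)$ is an orientable pseudomanifold with boundary and with isolated singularities.

\medskip
\noindent(3) \emph{The deformation retraction.}
A point $x\in P(X)-X$ can be written uniquely as $(1-t)a+tb$, where $t=g(x)$ and the points $a\in X$ and $b\in g^{-1}(1)$ lie in a common simplex. Decreasing $t$ linearly to $0$ gives a strong deformation retraction of $P(X)$ onto $X$.
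\end{proof}

The next two remarks are not needed for either theorem.

\begin{remark}
As in \cite{JS}, our $P(X)$ is gallery connected when $X$ is connected. It suffices to show that the link in $Z$ of each $a\in A_j$ is connected, since then the manifold $P(X)-A$ is connected. Write $F=(F_1,F_2)$ and $G=F_2-jF_1$, so that $Z=\{F_1=G=0\}$. In the coordinates $(s,y)$ from the proof of Lemma~\ref{l:chart} at $a$, the equation $F_1=0$ determines $s$ from $y$, and $G$ is a linear function of $y$ alone. So the link is homeomorphic to the zero set of $G$ in the $(2d-1)$-sphere $\ast_{i\ne j}C_i$. Each of the halves $\{G\ge0\}$ and $\{G\le0\}$ of this sphere deformation retracts to the subcomplex spanned by the vertices it contains. That subcomplex is a join of $d\ge2$ nonempty sets, hence connected. Since $H_1(S^{2d-1})=0$, the Mayer--Vietoris sequence shows that the intersection of the halves is connected.
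\end{remark}

\begin{remark}
One can use $k$ equations for any $1\le k\le d$, by taking $u_j=(1,j,\dots,j^{k-1})$. Any $k$ of these vectors are independent. So Lemma~\ref{l:chart} applies at every point of $Z$ that does not lie in a join of fewer than $k$ of the cycles, and the remaining points of $Z$ form the $(k-2)$-skeleton of $J$. This skeleton is nowhere dense and has codimension at least three in $Z$. Using it in place of $A$, the same proof thickens $X$ to an orientable $(2d+1-k)$-pseudomanifold whose singular set has dimension at most $k-2$. In particular, dimension $d+1$ suffices if the singularities need not be isolated.
\end{remark}

\section{Closed pseudomanifolds by reflection}

Let $Y$ be a complex and let $L$ be a subcomplex with vertex set $V$. Assume that $L$ is \emph{flag}, meaning that pairwise adjacent vertices of $L$ span a simplex of $L$. For $v\in V$, let $L_v$ be the closed star of $v$ in the barycentric subdivision of $L$. Define the compact polyhedron
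\[
D(Y,L)=\bigl(\{\pm1\}^V\times Y\bigr)/\sim,
\]
where $(\epsilon,y)\sim(\epsilon',y)$ if $y\in L_v$ for every $v$ with $\epsilon_v\ne\epsilon'_v$. This is the quotient of Davis's basic construction $\mathcal U(W_L,Y)$ by the commutator subgroup of the right-angled Coxeter group $W_L$. We use two of its standard properties.
\begin{enumerate}
\item[(D1)] If $Y$ is aspherical, then so is $D(Y,L)$ \cite[Sections 11.1 and 11.5]{Davis}.
\item[(D2)] $D(\Cone(L),L)$ is PL homeomorphic to a cube complex whose vertices are the copies of the cone point, and whose vertex links are all isomorphic to $L$ \cite[Section 1.2]{Davis}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
Let $P=P(X)$ and $L=g^{-1}(\frac12)$. Triangulate $P$ with $L$ as a subcomplex, and subdivide barycentrically to make $L$ flag. Put $Q(X)=D(P,L)$, and identify $P$ with one of its copies in $Q(X)$. The projection $(\epsilon,y)\mapsto y$ retracts $Q(X)$ onto $P$, which in turn retracts onto $X$. If $X$ is aspherical, then so is $P$, and so is $Q(X)$ by (D1).

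It remains to check the local structure. As $L$ is the compact boundary of the PL manifold $P-A$, it is a closed PL $(2d-2)$-manifold, and it has a PL collar in $P$ \cite[Chapter 2]{RS}. In the cube complex of (D2), the link of a cube of positive dimension is the link of a simplex of $L$, hence a PL sphere. Thus $D(\Cone(L),L)$ is a PL $(2d-1)$-manifold without boundary away from the cone points. The collars of $L$ in $P$ and in $\Cone(L)$ identify a neighborhood of the copies of $L$ in $Q(X)$ with an open subset of this manifold. Outside the copies of $L$, no identifications are made. So $Q(X)$ is a PL $(2d-1)$-manifold without boundary away from the finitely many points in the copies of $P\cap A$, and Lemma~\ref{l:recognize} finishes the proof.
\end{proof}

\end{document}
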